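# A short proof that a definable discrete order gives continuum many countable models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanović proved that a countable complete theory with a definable infinite discrete linear order has $2^{\aleph_0}$ countable models. We give a short, self-contained proof of this theorem and of his sharper theorem on simple types. The analysis of definable functions and types in the earlier proof is replaced by one observation about a sequence of natural numbers. The only outside tools are compactness and the omitting types theorem.

## 1. Introduction

Let $T$ be a complete first-order theory in a countable, possibly many-sorted, language. Write $I(T)$ for the number of its countable models up to isomorphism, so $I(T)\le 2^{\aleph_0}$. A linear order is *discrete* if every non-maximal element has an immediate successor and every non-minimal element has an immediate predecessor. The elements of a definable order may be tuples, in which case the variables and constants below stand for tuples.

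**Theorem 1** (Tanović [6, Theorem 1]). *If an infinite discrete linear order is definable with parameters in some model of $T$, then $I(T)=2^{\aleph_0}$.*

For the sharper theorem, let $(D,<)$ be a linear order that is definable without parameters in a model of $T$ and has an initial segment of order type $\omega$. Identify this segment with $\mathbb N$. The set $\mathbb N$ need not be definable, but each of its elements is definable without parameters. So whether a parameter-free formula holds of given natural numbers does not depend on the model. Consider the condition

$$(*)\qquad \{n\in\mathbb N:\varphi(n)\}\text{ is finite or cofinite, for every parameter-free formula }\varphi(x).$$

Under $(*)$, the formulas true of all sufficiently large $n\in\mathbb N$ form a complete type $p(x)$, whose realizations lie in $D$ above $\mathbb N$. The types that arise in this way are the *simple types* over $\emptyset$ of [1, 6].

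**Theorem 2** (Tanović [6, Theorem 2]). *Assume $(*)$. For every countable discrete linear order $L$ without endpoints there is a countable $N\models T$ with $(p(N),<)\cong L$.*

### Previous proofs

Tanović [6] gives three proofs of Theorem 1. Two of them are reductions to substantial earlier theorems:

- Shelah's theorem [4] that a countable theory with an infinite linear order and Skolem functions has $2^{\aleph_0}$ countable models;
- Tanović's theorem [5] that the same holds for theories with a type directed by constants.

The third adapts work of Ilić [1], and is the simplest self-contained proof I know of. It has four stages.

1. It proves a least element principle and other basic properties of the locus of $p$ [6, Lemma 1.4].
2. It shows that each relatively definable self-map of the locus is surjective, injective, increasing, and finally a power of the successor function [6, Lemma 2.1].
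3. It determines the types of pairs of realizations of $p$, and then of longer tuples, by showing that simplicity survives the addition of parameters [6, Lemmas 2.2 and 2.3, Corollary 2.4].
4. It omits a type.

### What is new

The theorems are not new; the contribution is a simpler proof. We replace the first three stages by Lemmas 3 and 4 below, which are short arguments about ordinary natural numbers.

Condition $(*)$ says that $\varphi(\bar a,b)$ eventually stops depending on $b$. Lemma 3 applies $(*)$ once more to show that this happens within a *bounded* distance of $\max\bar a$. The largest variable of any formula can then be eliminated by substitution. No saturated model, relative definability, least element principle for nonstandard elements, or classification of definable functions is needed for either theorem.

The outer frame, which is to find a simple type and then omit its unwanted realizations, is Tanović's. The conclusion of Lemma 4 is a form of Ilić's theorem [1] that the structure on the locus of a simple type comes from the order alone. The case where the whole structure is $\mathbb N$ goes back to Pillay and Steinhorn [3]. That minimality restricts the growth of definable functions is also familiar; see [2] for a recent use. None of these results is used below.

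## 2. The relations induced on $\mathbb N$

In Sections 2 and 3 we assume $(*)$, and formulas have no parameters except those displayed. Their quantifiers range over the whole model. We write $x+j$ for the $j$-th successor of $x$ in $D$. For fixed $j$ this is a definable partial function, and it has its usual meaning on $\mathbb N$.

**Lemma 3.** *For every formula $\varphi(x_1,\dots,x_n,y)$ with $n\geq1$ there is $k\in\mathbb N$ such that, for each $\bar a\in\mathbb N^n$, the truth value of $\varphi(\bar a,b)$ is the same for all natural numbers $b\ge\max\bar a+k$.*

*Proof.* For $b\in\mathbb N$, let $g(b)$ be the largest $m\le b$ such that
$$\varphi(\bar a,b)\leftrightarrow\varphi(\bar a,b+1)\quad\text{for all }a_1,\dots,a_n<m\text{ in }D.$$
(The value $m=0$ qualifies vacuously.) This is a first-order definition of $g$.

For each fixed $\bar a\in\mathbb N^n$, the truth value of $\varphi(\bar a,b)$ is eventually constant in $b$, by $(*)$ and the definability of $\bar a$. Only finitely many tuples lie below a given $m\in\mathbb N$, so $g(b)\to\infty$.

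Hence $g(b+1)>g(b)$ for infinitely many $b$. By $(*)$, this inequality holds for all $b$ from some $b_0$ on. Therefore $g(b)\ge b-b_0$ for all $b\ge b_0$.

Put $k=b_0+1$. If $b\ge\max\bar a+k$, then $g(b)>\max\bar a$, and so $\varphi(\bar a,b)\leftrightarrow\varphi(\bar a,b+1)$. ∎

For $j\ge1$, let $u<_jv$ be the formula "at least $j$ elements $z\in D$ satisfy $u\le z<v$". On $\mathbb N$ it says $u+j\le v$. An *order formula* is a Boolean combination of formulas $u<_jv$, where each of $u,v$ is a variable or $0$.

**Lemma 4.** *Every formula agrees on tuples from $\mathbb N$ with an order formula in the same variables.*

*Proof.* We use induction on the number of variables. For one variable this is $(*)$, since order formulas define all finite and cofinite subsets of $\mathbb N$.

Let $\varphi$ have $n+1\ge2$ variables. Each of the finitely many ways of arranging them in nondecreasing order is expressed by an order formula. So it suffices to treat one arrangement, say $x_1\le\dots\le x_n\le y$. Take $k$ from Lemma 3 and split further into the cases
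$$\min(y-x_n,\,k)=j\qquad(j=0,\dots,k),$$
which are also expressed by order formulas. In case $j$, the formula $\varphi(\bar x,y)$ is equivalent to $\varphi(\bar x,x_n+j)$. This is trivial for $j<k$, and is Lemma 3 for $j=k$. The formula $\varphi(\bar x,x_n+j)$ has only $n$ variables, so the induction hypothesis applies. ∎

## 3. Proof of Theorem 2

We use the omitting types theorem in its standard form: if a complete countable theory has no countable model omitting a set of formulas $\Sigma(x)$, then some formula consistent with the theory implies, modulo the theory, every member of $\Sigma(x)$.

Take new constants $a_i$ for $i\in L$. Add to $T$ axioms saying that each $a_i$ realizes $p$, that $a_i<a_j$ when $i<j$, and that $a_j=a_i+1$ when $j$ is the successor of $i$. A finite set of these axioms mentions only constants $a_{i_1},\dots,a_{i_r}$ with $i_1<\dots<i_r$, and is satisfied by interpreting them as $m+1,\dots,m+r$ for a large $m\in\mathbb N$. By compactness the axioms have a model $M$.

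Let $A=\{a_i:i\in L\}$ in $M$. Then $A\subseteq p(M)$, $(A,<)\cong L$, and $A$ is closed under successor and predecessor in $D$. It suffices to find a countable model $N$ of $\operatorname{Th}(M,a)_{a\in A}$ that omits
$$\Sigma(x)=p(x)\cup\{x\ne a:a\in A\},$$
for then $p(N)=A$.

Suppose there is none. Then some formula $\varphi(x,\bar a)$, with $\bar a$ from $A$, has a solution $b$ in $M$, and all its solutions lie in $p(M)\setminus A$. We get a contradiction by finding a solution in $\mathbb N\cup A$.

By Lemma 4, $\varphi(x,\bar y)$ agrees on $\mathbb N$ with an order formula $\psi(x,\bar y)$. The formula in $z$ saying
$$\text{“}\varphi(x,\bar y)\leftrightarrow\psi(x,\bar y)\text{ for all }x,\bar y\le z\text{ in }D\text{”}$$
holds for every $z\in\mathbb N$, so it belongs to $p$. It therefore holds of $\max(b,\bar a)$, which realizes $p$. Thus
$$\varphi(x,\bar a)\leftrightarrow\psi(x,\bar a)\quad\text{for all }x\le b\text{ in }D.\tag{1}$$

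Choose $k\ge1$ at least as large as every subscript $j$ occurring in $\psi$. Let $F$ consist of $0$ and the entries of $\bar a$. Let $d$ be the largest element of $F$ below $b$, and put $c=d+k\in\mathbb N\cup A$.

Since $b\notin\mathbb N\cup A$, there are infinitely many elements of $D$ between $b$ and each member of $F$. Hence $c<b$, and each $u\in F$ satisfies one of the following:

- $u\le d$, and then $u<_kb$ and $u<_kc$;
- $u>b$, and then $b<_ku$ and $c<_ku$.

So for $u\in F$ and $j\le k$, neither $u<_jx$ nor $x<_ju$ distinguishes $b$ from $c$. Hence $\psi(b,\bar a)\leftrightarrow\psi(c,\bar a)$. By (1), $\varphi(c,\bar a)$ holds, which is the desired contradiction. ∎

## 4. Proof of Theorem 1

Let $(E,<)$ be the given order, and pick $e\in E$. Since $E$ is infinite and discrete, we may assume, after reversing the order if necessary, that all the iterated successors of $e$ exist. Let $C=\{e,e+1,e+2,\dots\}$. Discard the elements of $E$ below $e$, so that $C$ is an initial segment.

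Let $T'$ be the complete theory obtained by naming $e$ and the finitely many parameters that define the order. A countable model of $T$ has at most countably many expansions to a model of $T'$. So it suffices to prove $I(T')=2^{\aleph_0}$.

Call a formula $\theta(x)$ of $T'$ *large* if it holds of infinitely many elements of $C$. Say that $\theta$ *splits* if $\theta\wedge\varphi$ and $\theta\wedge\neg\varphi$ are both large for some formula $\varphi(x)$ of $T'$.

*Case 1: every large formula splits.* Repeated splitting, starting from $x\in E$, gives a binary tree of formulas whose branches are $2^{\aleph_0}$ consistent, pairwise contradictory partial types. Each is realized in a countable model, and a countable model realizes only countably many of them. So $I(T')=2^{\aleph_0}$.

*Case 2: some large $\theta$ does not split.* Then $D=\{x\in E:\theta(x)\}$ has the initial segment $D\cap C$ of type $\omega$, and $(*)$ holds for it in $T'$. By Theorem 2, for every countable linear order $J$ there is a countable $N_J\models T'$ such that $p(N_J)$ is isomorphic to the lexicographic product $J\times\mathbb Z$. We recover $J$ from $N_J$ by identifying the points of $p(N_J)$ that are at finite distance from each other. There are $2^{\aleph_0}$ countable linear orders up to isomorphism, so $I(T')=2^{\aleph_0}$. ∎

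**Remark.** Discreteness of $E$ was used only to find an element whose iterated successors all exist. So the proof also gives [6, Corollary 3.2]: if a formula $x<y$ defines an infinite discrete linear order on the locus $q(M)$ of a type $q\in S_1(T)$ in a monster model $M$, then $I(T)=2^{\aleph_0}$.

To see this, argue as in [6, Lemma 3.1]. Take consecutive elements $a<b$ of $q(M)$. By compactness there is $\theta\in q$ such that $<$ linearly orders $\theta(M)$ and $a,b$ are consecutive in $\theta(M)$. Applying automorphisms, we see that every element of $q(M)$ has an immediate successor in $\theta(M)$, which again lies in $q(M)$. Now take $E=\theta(M)$ and $e=a$.
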